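\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4,esint}

\newcommand{\td}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ImPart}{Im}
\DeclareMathOperator{\RePart}{Re}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[The gap equation of two-dimensional QCD]{A linear Fredholm equation
solves the gap equation of two-dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bars-Green equation is the closed non-linear Dyson-Schwinger equation
for the vacuum of two-dimensional QCD with many colours. We turn it into a
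boundary value problem for a sectionally holomorphic function and solve it,
for every quark mass and coupling, by one resolvent matrix element of an
explicit compact operator. The solution is unique on the physical branch.
Its singularities are the heavy-light meson energies of the light-front
theory, and its chiral condensate is evaluated in closed form.
\end{abstract}

\maketitle

\section{Introduction}

The vacuum of two-dimensional QCD at large $N_c$ is described in Coulomb
gauge by a single function, the chiral angle $\theta(p)$. Its equation was
found by Bars and Green in 1978 \cite{BG} and has since been treated
numerically. Call $\theta\in C^2(\R,\R)$ \emph{admissible} if $\theta'$ and
$\theta''$ are bounded and $\theta(\pm\infty)=\pm\frac{\pi}{2}$. Our result is

\begin{Theorem}\label{thm:main}
For all $\lambda>0$ and $m\geq 0$, the non-linear integral equation
\begin{equation}\label{BG}
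p\cos\theta(p)-m\sin\theta(p)
=\frac{\lambda}{2}\fint_{-\infty}^{\infty}\td q\;
\frac{\sin(\theta(p)-\theta(q))}{(p-q)^2}
\end{equation}
has exactly one admissible solution with $|\theta|<\frac{\pi}{2}$. It is
\begin{equation}\label{solution}
e^{\iu\theta(p)}=1+\iu p\,\big\langle v,(1-\iu pK)^{-1}v\big\rangle\;,
\end{equation}
where the scalar product is that of $\cH=L^2(\R,\rho(s)\td s)$ and
\begin{gather}
\rho(s):=\exp\Big(-\int_{\R}\frac{\log h(t)\,\td t}{2\cosh\pi(s-t)}\Big)\;,
\qquad h(t):=m^2+2\lambda(\pi t\coth \pi t-1)\;,
\label{rho}\\
(Kf)(s):=\int_{\R}\frac{f(t)\rho(t)\,\td t}{2\cosh\frac{\pi}{2}(s+t)}\;,
\qquad
v(s):=\frac{1}{\cosh\frac{\pi s}{2}-\iu\sinh\frac{\pi s}{2}}\;.
\label{Kv}
\end{gather}
The operator $K$ is compact and self-adjoint. Its eigenvalues are simple and
of the form $(-1)^n/\eps_n$ with $0<\eps_0<\eps_1<\cdots$, and
\begin{equation}\label{alternating}
\theta(p)=2\sum_{n=0}^\infty(-1)^n\arctan\frac{p}{\eps_n}\;.
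\end{equation}
For $m>0$ the $\eps_n$ are the eigenvalues of the heavy-light 't~Hooft
Hamiltonian \eqref{LF}.
\end{Theorem}

Along the way we obtain the quark energy $E(p)$ of \eqref{E} and the chiral
condensate of this solution:
\begin{subequations}
\begin{gather}
E(p)^2-\Big(\frac{\pi\lambda}{2}\theta'(p)\Big)^2=p^2+m^2-2\lambda\;,
\label{dispersion}\\
\int_{\R}\td p\,\Big(\cos\theta(p)-\frac{m}{\sqrt{p^2+m^2}}\Big)
=m\int_0^\infty\!\td y\;
\frac{\log\big(1+\frac{2\lambda}{m^2}(y\coth y-1)\big)}{\sinh^2y}
\quad (m>0)\;,
\label{condensate}\\
\int_{\R}\td p\,\cos\theta(p)=\pi\sqrt{2\lambda/3}\qquad (m=0)\;.
\label{chiral}
\end{gather}
\end{subequations}

The strategy comes from the solution of the noncommutative $\Phi^4$-model by
Panzer and Wulkenhaar \cite{PW}. They read a closed quadratic Dyson-Schwinger
equation as a relation between boundary values of a sectionally holomorphic
function, pass to an angle function, and verify a guessed solution by complex
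analysis. Section~\ref{sec:DSE} recalls the origin of \eqref{BG} and earlier
work on it. In sec.~\ref{sec:bvp} we derive the boundary value problem and
\eqref{dispersion}. Section~\ref{sec:linear} collects the properties of $K$.
These yield two sum rules, from which we deduce existence and uniqueness in
sec.~\ref{sec:solution}. Section~\ref{sec:extension} treats the singularities
of $\theta$ and completes the proof of Theorem~\ref{thm:main}. The condensate
is computed in sec.~\ref{sec:condensate}, and sec.~\ref{sec:discussion} lists
what remains open.

\section{Dyson-Schwinger equation for the quark 2-point function}
\label{sec:DSE}

The 't~Hooft model \cite{tHooft} is $SU(N_c)$ gauge theory in $1+1$
dimensions, with a quark of mass $m$, in the limit $N_c\to\infty$ at fixed
$\lambda=g^2N_c/(4\pi)$. In Coulomb gauge the gluon is replaced by a linear
potential. The planar self-energy then consists of rainbow graphs, and the
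Dyson-Schwinger equation for the quark 2-point function closes
\cite{BG,KN}. In terms of $u(p):=e^{\iu\theta(p)}$ it reads
\begin{equation}\label{DSE}
\cL u=m+\iu p\;,\qquad
(\cL f)(p):=E(p)f(p)+\frac{\lambda}{2}\fint_{\R}\td q\;
\frac{f(p)-f(q)}{(p-q)^2}\;,
\end{equation}
with a real function $E$. Here $\fint$ is the Cauchy principal value. After
multiplication by $\bar u$, the imaginary part of \eqref{DSE} is \eqref{BG}
and the real part is
\begin{equation}\label{E}
E(p)=m\cos\theta(p)+p\sin\theta(p)+\frac{\lambda}{2}\int_{\R}\td q\;
\frac{\cos(\theta(p)-\theta(q))-1}{(p-q)^2}\;.
\end{equation}
The condensate $\langle\bar\psi\psi\rangle$, with its free value subtracted,
is $-\frac{N_c}{2\pi}$ times the left-hand side of \eqref{condensate}. We take
\eqref{BG} as our starting point and do not discuss its derivation.

Smooth solutions of \eqref{BG} were computed numerically by Li and by Li,
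Wilets and Birse \cite{Li,LWB}; see \cite{KN,GSSW,JLLX} for later numerical
work and approximations. We know of no earlier exact solution for
$\lambda>0$ on this branch, nor of a proof of its existence or uniqueness.

Much more is known in light-front quantisation, where the vacuum is trivial
and mesons obey the linear 't~Hooft equation. From that equation Zhitnitsky
\cite{Zhitnitsky} inferred $\langle\bar\psi\psi\rangle=-N_c\sqrt{\lambda/6}$
at $m=0$, and Burkardt \cite{Burkardt} found an integral formula for $m>0$.
The agreement with the solution of \eqref{BG} was checked numerically
\cite{Li,Burkardt,JLLX}. Formula \eqref{chiral} proves that Zhitnitsky's
value is exact for the Bars-Green vacuum.

Three further ideas from the literature enter below. Burkardt, Lenz and Thies
\cite{BLT} related the point-split condensate to heavy-light mesons. Sazdjian
\cite{Sazdjian} studied a different equation, for a gauge-invariant quark
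Green's function, and found sums of exponentials with alternating signs whose
parameters solve an infinite non-linear system. Fateev, Lukyanov and
Zamolodchikov \cite{FLZ} transformed the 't~Hooft equation into a difference
equation and into a Fredholm equation with a hyperbolic kernel. None of these
results is assumed in our proofs.

\section{A boundary value problem}
\label{sec:bvp}

The following reformulation is the counterpart of \cite[sec.~3]{PW}, which in
turn builds on Gakhov's book \cite{Gakhov}.

\begin{Proposition}\label{prop:bvp}
For admissible $\theta$ define a holomorphic function on $\C\setminus\R$ by
\begin{equation}\label{Psi}
\Psi(w):=m+\iu w+\frac{\lambda}{2}\int_{\R}\td q\;\frac{u(q)}{(q-w)^2}\;,
\end{equation}
with boundary values $\Psi^\pm(p):=\Psi(p\pm\iu0)$. For either choice of
sign, \eqref{BG} is equivalent to
\begin{equation}\label{bvp}
\Psi^\pm(p)\,e^{-\iu\theta(p)}=\overline{\Psi^\pm(p)}\,e^{\iu\theta(p)}\;.
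\end{equation}
Every admissible solution satisfies
$\Psi(w)\overline{\Psi(\bar w)}=w^2+m^2-2\lambda$ and \eqref{dispersion}.
\end{Proposition}

\begin{proof}
Since $u,u',u''$ are bounded, $\Psi(w)-\iu w$ is bounded and continuous up to
either side of $\R$. The Sokhotski-Plemelj formulae give
\begin{equation}\label{Plemelj}
\Psi^\pm(p)=m+\iu p+\frac{\lambda}{2}\fint_{\R}\td q\;
\frac{u(q)-u(p)}{(q-p)^2}\pm\frac{\iu\pi\lambda}{2}u'(p)\;.
\end{equation}
Thus $\Psi^\pm\bar u$ has real part $E\mp\frac{\pi\lambda}{2}\theta'$, and its
imaginary part is the difference of the two sides of \eqref{BG}. This proves
the equivalence.

For a solution we get $\Psi^+\overline{\Psi^-}=\Psi^-\overline{\Psi^+}
=E^2-(\frac{\pi\lambda}{2}\theta')^2$. Hence $\Psi(w)\overline{\Psi(\bar w)}$
has no jump. It is entire and $\bigO(|w|^2)$, so it is a quadratic
polynomial. Substitute $q\mapsto yq$ in \eqref{Psi} and use
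$u(\pm\infty)=\pm\iu$. Dominated convergence gives
$\Psi(\pm\iu y)=m\mp(y+\lambda/y)+o(1/y)$ as $y\to+\infty$, which fixes the
polynomial.
\end{proof}

\section{The linear problem}
\label{sec:linear}

We first explain the guess; this paragraph is only motivation. At equal
times the Fourier transform of $u$ is a quark correlator with a straight
Wilson line. Euclidean rotation turns that line into a static antiquark, so
$u$ should be meromorphic, with poles at $\pm\iu$ times the heavy-light
energies. The condition $|u|=1$ puts a zero opposite each pole, which suggests
\eqref{alternating}. A Mellin transformation of the heavy-light problem leads
to the operator $K$, as we show in Proposition~\ref{prop:LF}.

\subsection{The weight}

The function $h$ is even, holomorphic for $|\ImPart t|<1$ and positive on
$\R\setminus\{0\}$, with $h(t)=m^2+\frac{2\pi^2\lambda}{3}t^2+\bigO(t^4)$.

\begin{Lemma}\label{lem:rho}
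The weight $\rho$ is even and holomorphic for $|\ImPart s|<\frac12$. It is
$\bigO((1+|s|)^{-1/2})$ for $|\ImPart s|\leq\frac14$. The function $1/\rho$
extends holomorphically to $|\ImPart s|<\frac32$ and is polynomially bounded
for $|\ImPart s|\leq 1$. It satisfies
\begin{equation}\label{rho-shift}
\frac{1}{\rho(s\pm\iu)}=\rho(s)\,h(s\pm\tfrac{\iu}{2})
\quad\text{for $|\ImPart s|<\tfrac12$}\;,\qquad
\frac{1}{\rho(\pm\frac{\iu}{2})}=m\;.
\end{equation}
\end{Lemma}

\begin{proof}
The kernel $\RePart(1/\cosh\pi(s-t))$ is the Poisson kernel of the strip
$|\ImPart s|<\frac12$ for data which agree on both edges. So $-\log|\rho|$ is
the Poisson integral of $\frac12\log h$. Put $r(s)=(s^2+4)^{1/4}$ if $m>0$,
and $r(s)=(s^2+\frac14)(s^2+4)^{-3/4}$ if $m=0$. Then $\log|r|$ is the Poisson
integral of its boundary values, and these differ from $\frac12\log h$ by a
bounded function. Hence $|r\rho|$ is bounded above and away from zero in the
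strip.

The Sokhotski-Plemelj formulae give
$\rho(t+\frac{\iu}{2})\rho(t-\frac{\iu}{2})h(t)=1$ for real $t$ with
$h(t)\neq0$. Therefore $\rho(s-\iu)h(s-\frac{\iu}{2})$ continues $1/\rho$ to
$\frac12<\ImPart s<\frac32$, except possibly at $s=\frac{\iu}{2}$ when $m=0$.
In that case the comparison with $r$ shows that the continuation tends to
zero at $\frac{\iu}{2}$, so the singularity is removable. For $m>0$ we have
$m^2\rho(\frac{\iu}{2})^2=1$, and $\rho$ is positive on the segment from $0$
to $\frac{\iu}{2}$. The lower half follows from evenness, and the bounds from
the comparison with $r$.
\end{proof}

\subsection{The eigenfunctions}

Let $\kappa(s):=1/(2\cosh\frac{\pi s}{2})$, with Fourier transform
$\int\kappa(s)e^{-\iu sy}\td s=1/\cosh y$, and define on $\cH$
\[
(Af)(s):=\int_{\R}\td t\;\kappa(s-t)\rho(t)f(t)\;.
\]
The operator $A$ is positive and injective. It is compact, because $\rho$ and
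$1/\cosh$ vanish at infinity. It commutes with the reflection $s\mapsto-s$,
and $K$ is the product of $A$ with this reflection. We can thus choose a real
orthonormal basis $(\psi_n)_{n\geq0}$ of $\cH$ with
\[
A\psi_n=\frac{\psi_n}{\eps_n}\;,\qquad \psi_n(-s)=\sigma_n\psi_n(s)\;,\qquad
K\psi_n=\frac{\psi_n}{\eta_n}\;,\qquad\eta_n:=\sigma_n\eps_n\;,
\]
where $\sigma_n=\pm1$ and $0<\eps_0\leq\eps_1\leq\dots\to\infty$. We write
$f_n:=\langle\psi_n,f\rangle=\int\rho\,\psi_nf$.

Let $\cS$ be the space of functions which are holomorphic near the closed
strip $|\ImPart s|\leq1$ and decay in it faster than any power. Fourier
transformation shows, for $f\in\cS$ and $g\in\cH$, that
\begin{equation}\label{inversion}
f(s+\iu)+f(s-\iu)=2\rho(s)g(s)\ \text{ on $\R$}
\qquad\Longleftrightarrow\qquad f=Ag\;.
\end{equation}
Every $\psi_n$ belongs to $\cS$. Indeed, $\psi_n=\eps_nA\psi_n$ is bounded, and
each iteration of this equation gains a factor $(1+|s|)^{-1/2}$. The same
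equation gives holomorphy and rapid decay on closed substrips of
$|\ImPart s|<1$. Moving the line of integration to $\ImPart t=\pm\frac14$
extends this to $|\ImPart s|<\frac54$. Consequently
\begin{equation}\label{difference}
\psi_n(s+\iu)+\psi_n(s-\iu)=2\eps_n\rho(s)\psi_n(s)\;.
\end{equation}

Set $a_n:=\psi_n(\frac{\iu}{2})$ and $c_n:=2|a_n|^2$. Since
$\bar a_n=\psi_n(-\frac{\iu}{2})=\sigma_na_n$, we have $2a_n^2=\sigma_nc_n$.
From $v(s)=\sqrt2\,\kappa(s-\frac{\iu}{2})$ we get
\begin{equation}\label{evaluation}
v_n=\frac{\sqrt2\,a_n}{\eps_n}\;,\qquad
(Ag)(\tfrac{\iu}{2})=\sum_n\frac{a_ng_n}{\eps_n}\quad(g\in\cH)\;,\qquad
\sum_n\frac{c_n}{\eps_n^2}=\|v\|^2\;.
\end{equation}

\section{Sum rules and solution}
\label{sec:solution}

Our candidate \eqref{solution} is $U(\iu p)$, where
\begin{equation}\label{U}
U(z):=1+z\big\langle v,(1-zK)^{-1}v\big\rangle
=1+\sum_nc_n\Big(\frac{1}{\eta_n-z}-\frac{1}{\eta_n}\Big)\;.
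\end{equation}
This function is meromorphic on $\C$, real on $\R$, and maps the upper
half-plane to itself.

\subsection{Sum rules}

The first lemma only uses the form of the kernel.

\begin{Lemma}\label{lem:unitary}
All $c_n$ are positive, the $\eps_n$ are distinct, and $U(z)U(-z)=1$. If
$\sigma_k=-\sigma_n$, then
\begin{equation}\label{T}
T_{nk}:=\int_{\R}\td s\;\rho(s)\psi_n(s)\psi_k(s)\tanh\pi s
=\frac{2\iu\,\sigma_na_na_k}{\eps_n-\eps_k}\;.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega:=v/\bar v=1/\cosh\pi s+\iu\tanh\pi s$, a unitary multiplication
operator. The addition theorem for $\cosh$ gives
\begin{equation}\label{rankone}
\big(\omega(s)+\omega(t)\big)\kappa(s+t)=v(s)v(t)\;.
\end{equation}
Integrating against $\psi_n(s)\psi_k(t)\rho(s)\rho(t)$ yields
\begin{equation}\label{Cauchy}
(\eta_n+\eta_k)\langle\psi_n,\omega\psi_k\rangle=2\sigma_n\sigma_ka_na_k\;.
\end{equation}
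For $k=n$ the matrix element is $\int\rho\,\psi_n^2/\cosh\pi s>0$, so
$a_n\neq0$. This holds for every real eigenfunction of $K$. On a real
eigenspace the functional $\psi\mapsto\psi(\frac{\iu}{2})$ takes values in
$\R$ or in $\iu\R$, so each eigenvalue of $K$ is simple. Moreover,
\eqref{Cauchy} excludes $\eta_n=-\eta_k$. For opposite parities the matrix
element is $\iu T_{nk}$, which gives \eqref{T}.

Identity \eqref{rankone} also says $\omega K\omega^{-1}=-K+v\langle
v,\cdot\,\rangle$. For $z\notin\R$ it follows that
\[
\omega(1+zK)\omega^{-1}(1-zK)^{-1}v=U(z)v\;,\quad\text{i.e.}\quad
(1-zK)^{-1}v=U(z)\,\omega(1+zK)^{-1}\bar v\;.
\]
Take the scalar product with $v$ and multiply by $z$. As the $\psi_n$ are
real, $v$ and $\bar v$ have the same spectral measure. We obtain
$U(z)-1=U(z)(1-U(-z))$.
\end{proof}

The next lemma is where the function $h$ matters.

\begin{Lemma}\label{lem:sumrules}
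For every $n$, with sums over all $k$ such that $\sigma_k=-\sigma_n$,
\begin{equation}\label{sumrules}
\pi\lambda\sum_k\frac{c_k}{(\eps_k-\eps_n)^2}=\eps_n-\sigma_nm\;,\qquad
2\pi\lambda\sum_k\frac{c_k}{(\eps_k-\eps_n)^3}=1\;.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $n$. By \eqref{difference}, the three expressions
\begin{equation}\label{chi}
\chi(s):=\frac{\psi_n(s+\iu)-\psi_n(s-\iu)}{2\rho(s)}
=\eps_n\psi_n(s)-\frac{\psi_n(s-\iu)}{\rho(s)}
=\frac{\psi_n(s+\iu)}{\rho(s)}-\eps_n\psi_n(s)
\end{equation}
agree near $\R$. The second is holomorphic near $0\leq\ImPart s\leq1$ and the
third near $-1\leq\ImPart s\leq0$. So $\chi\in\cS$ by Lemma~\ref{lem:rho}, and
$\chi$ has parity $-\sigma_n$. Use the second expression at $s+\iu$ and the
third at $s-\iu$. With \eqref{rho-shift} and
$h(s+\frac{\iu}{2})-h(s-\frac{\iu}{2})=2\pi\iu\lambda\tanh\pi s$ we find
\[
\chi(s+\iu)+\chi(s-\iu)=2\rho(s)g(s)\;,\qquad
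g(s):=\eps_n\chi(s)-\iu\pi\lambda\tanh(\pi s)\psi_n(s)\;.
\]
By \eqref{inversion} we have $\chi=Ag$. For $\sigma_k=-\sigma_n$ this gives,
together with \eqref{T},
\[
\chi_k=\frac{\iu\pi\lambda T_{nk}}{\eps_n-\eps_k}
=-\frac{2\pi\lambda\,\sigma_na_na_k}{(\eps_n-\eps_k)^2}\;.
\]
The remaining coefficients of $\chi$ vanish by parity.

We evaluate $\chi(\frac{\iu}{2})$ in two ways. From \eqref{chi} and
\eqref{rho-shift} it equals $(\eps_n-\sigma_nm)a_n$. From \eqref{evaluation}
it equals $\sum_k\chi_ka_k=\pi\lambda a_n\sum_kc_k/(\eps_n-\eps_k)^2$. This is
the first sum rule.

Next consider $I:=\int\rho\,\chi\,\psi_n\tanh\pi s$. With
$f(s)=\tanh(\pi s)\psi_n(s)\psi_n(s-\iu)$, the first expression in \eqref{chi}
and the residue theorem give
\[
I=\frac12\int_{\R}\td s\,\big(f(s+\iu)-f(s)\big)
=-\pi\iu\operatorname*{Res}_{s=\iu/2}f(s)=-\frac{\iu c_n}{2}\;.
\]
On the other hand $T_{nk}^2=c_nc_k/(\eps_n-\eps_k)^2$, so Parseval's identity
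gives $I=\sum_k\chi_kT_{nk}=\iu\pi\lambda c_n\sum_kc_k/(\eps_n-\eps_k)^3$.
This is the second sum rule.
\end{proof}

\subsection{Proof of the solution}

By Lemma~\ref{lem:unitary}, $|U(\iu p)|=1$ for real $p$. So
$U(\iu p)=e^{\iu\theta(p)}$ defines a real-analytic odd function $\theta$ with
$\theta(0)=0$. From \eqref{U} we read off
\begin{equation}\label{sincos}
\sin\theta(p)=\sum_n\frac{c_n\,p}{\eps_n^2+p^2}\;,\qquad
\cos\theta(p)=1-\sum_n\frac{\sigma_nc_n}{\eps_n}\,\frac{p^2}{\eps_n^2+p^2}\;.
\end{equation}
In particular $0<\theta(p)<\pi$ for $p>0$.

\begin{Proposition}\label{prop:solution}
The function $\theta$ is admissible and solves \eqref{BG}. Moreover,
\begin{equation}\label{tail}
|p\cos\theta(p)-m\sin\theta(p)|\leq\frac{\pi\lambda}{2p}\sin\theta(p)
\qquad\text{for $p>0$}\;.
\end{equation}
\end{Proposition}

\begin{proof}
Since $\sum c_n/\eps_n^2<\infty$, the derivatives $\theta'$ and $\theta''$ are
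bounded. Define
\[
\Phi_\pm(z):=m+z\mp\pi\lambda\sum_{\pm\eta_k>0}\frac{c_k}{(\eta_k-z)^2}\;,
\qquad\text{so that}\qquad \Phi_--\Phi_+=\pi\lambda U'\;.
\]
Integrate \eqref{Psi} by parts and insert \eqref{U}. We may integrate term by
term, because $\sum c_n/(\eps_n^2+q^2)\leq\min(\|v\|^2,1/|q|)$ by
\eqref{sincos}. The residue theorem gives $\Psi(w)=\Phi_\pm(\iu w)$ for
$\pm\ImPart w>0$.

Differentiating $U(z)U(-z)=1$ gives $U'(z)U(-z)=U'(-z)U(z)$. Hence the odd
meromorphic function
\[
N(z):=\Phi_\pm(z)U(-z)-\Phi_\pm(-z)U(z)
\]
does not depend on the choice of sign. The boundary condition \eqref{bvp} is
the statement $N(\iu p)=0$.

The only possible poles of $N$ are the points $\pm\eta_n$. Let $\eta_n>0$ and
choose the lower sign. At $z=\eta_n$ the function $\Phi_-(z)$ is regular,
$U(z)$ has a simple pole, and $U(-z)$ vanishes. The two sum rules
\eqref{sumrules} say precisely that $\Phi_-(-z)$ vanishes there at least to
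second order. Thus $N$ is regular at $\eta_n$ and $N(\eta_n)=0$. For
$\eta_n<0$ the same argument applies with $\Phi_+$. So $N$ is entire and has
infinitely many zeros.

Let $|z|=R\geq1$ and $\delta:=|\ImPart z|/R$. From
$|\eta-z|\geq\delta|\eta|$ we get $|U(z)|\leq CR/\delta$ and
$|\Phi_\pm(z)|\leq CR/\delta^2$. As $|1-z^2/R^2|=2\delta$, the entire function
$(1-z^2/R^2)^3N(z)$ is $\bigO(R^2)$ on this circle, and hence inside it.
Therefore $N$ is a polynomial, and it vanishes identically.

Formula \eqref{Plemelj} does not use the limits of $\theta$ at infinity, so
\eqref{BG} follows. The same formula shows that
$\frac12(\Phi_++\Phi_-)(\iu p)=E(p)u(p)$. With \eqref{sincos} we conclude
$|Eu-m-\iu p|\leq\frac{\pi\lambda}{2p}\sin\theta$ for $p>0$, which implies
\eqref{tail}. In particular $\cos\theta\to0$, so that
$\theta(\pm\infty)=\pm\frac{\pi}{2}$.
\end{proof}

\subsection{Positivity and uniqueness}

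\begin{Lemma}\label{lem:positive}
The solution of Proposition~\ref{prop:solution} satisfies
$|\theta|<\frac{\pi}{2}$.
\end{Lemma}

\begin{proof}
Fix $\lambda$ and let $\mathcal M$ be the set of $m\geq0$ for which
$\cos\theta>0$ on $\R$. The weight $\rho$ is monotone and pointwise continuous
in $m\geq0$, and it vanishes at infinity. By Dini's theorem it is continuous
in $m$ in the supremum norm. Transporting $K$ and $v$ to $L^2(\R)$ by
$\sqrt\rho$, we see that $U(\iu p)$ is jointly continuous in $(m,p)$.

By \eqref{tail} we have $\cos\theta(p)>0$ for $p>\pi\lambda/(2m)$. Hence
$\mathcal M\cap(0,\infty)$ is open. Since $\rho\leq1/m$ and
$|v|^2=1/\cosh\pi s$, we also have $\sin\theta(p)\leq p\|v\|^2\leq p/m$ for
$p>0$. So $\cos\theta>0$ on $[0,m)$, and $\mathcal M$ contains all $m$ with
$m^2>\pi\lambda/2$.

At a limit point of $\mathcal M$ we have $\cos\theta\geq0$ and
$\cos\theta(0)=1$. At a zero of $\cos\theta$, the value of $\cL\cos\theta$
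would then be negative. But $\cL\cos\theta=m\geq0$ by \eqref{DSE}. So
$\mathcal M$ is closed, and therefore $\mathcal M=[0,\infty)$.
\end{proof}

For uniqueness we use the ground state representation for non-local operators
\cite{FLS}. The role of the half-circle is familiar from harmonic maps into a
hemisphere \cite{SS}.

\begin{Proposition}\label{prop:unique}
Equation \eqref{BG} has at most one admissible solution with
$|\theta|<\frac{\pi}{2}$.
\end{Proposition}

\begin{proof}
Let $\theta_1,\theta_2$ be two such solutions, with $u_j,E_j,\cL_j$ as in
\eqref{DSE} and $C_j:=\cos\theta_j>0$. From $\cL_jC_j=m$ we obtain for
$f\in C_c^2(\R,\C)$
\begin{equation}\label{groundstate}
Q_j(f):=\int\bar f\,\cL_jf
=m\int\frac{|f|^2}{C_j}+\frac{\lambda}{4}\iint\td p\,\td q\;
\frac{C_j(p)C_j(q)}{(p-q)^2}
\Big|\frac{f(p)}{C_j(p)}-\frac{f(q)}{C_j(q)}\Big|^2 .
\end{equation}
The right-hand side of \eqref{BG} is bounded, so $C_j=\bigO(1/|p|)$ and
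$w:=u_2-u_1\in L^2(\R)$. Equation \eqref{DSE} gives
$(\cL_1+\cL_2)w=(E_1-E_2)(u_1+u_2)$. Since $|u_1|=|u_2|$, it follows that
$\RePart\big(\bar w(\cL_1+\cL_2)w\big)=0$ pointwise.

Let $\zeta_R(p)=\zeta(p/R)$, with a real $\zeta\in C_c^\infty(\R)$ equal to
$1$ near $0$. Then
\[
Q_1(\zeta_Rw)+Q_2(\zeta_Rw)=\frac{\lambda}{2}\iint\td p\,\td q\;
\frac{(\zeta_R(p)-\zeta_R(q))^2}{(p-q)^2}\RePart\big(\bar w(p)w(q)\big)\;.
\]
By the Schur test this is $\bigO(\|w\|_{L^2}^2/R)$. Fatou's lemma in
\eqref{groundstate} shows that $w=\alpha C_1$ with a constant $\alpha\in\C$.
Now $|u_1+\alpha C_1|=1$ means $2\RePart(\bar\alpha u_1)=-|\alpha|^2C_1$.
Letting $p\to\infty$ shows that $\alpha$ is real, and then
$\alpha\in\{0,-2\}$. The second value would give $C_2=-C_1$, so $w=0$.
\end{proof}

\begin{Remark}
Equation \eqref{BG} is the stationarity condition for the vacuum energy
\[
-\int\td p\,(m\cos\theta+p\sin\theta)
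+\frac{\lambda}{8}\iint\td p\,\td q\;\frac{|u(p)-u(q)|^2}{(p-q)^2}\;.
\]
Replace our solution $u$ by $u+w$, with $w\in C_c^2$ and $|u+w|=1$. The
integrands then change by integrable amounts, with total
$\frac12\int\bar w\cL w$. By \eqref{groundstate} this is positive unless
$w=0$. In this sense \eqref{solution} is the ground state.
\end{Remark}

\section{Meromorphic extension}
\label{sec:extension}

\subsection{Zeros and poles}

The poles of $U$ are the $\eta_n$. By Lemma~\ref{lem:unitary} its zeros are
exactly the $-\eta_n$. On the real axis $U$ increases between consecutive
poles, so zeros and poles alternate. Because $U(0)=1$, the first of them on
the positive axis is a pole. This proves $\sigma_n=(-1)^n$.

The function $\arg U\in(0,\pi)$ is bounded and harmonic in the upper
half-plane. Its boundary value is $\pi$ where $\eps_{2j}<|z|<\eps_{2j+1}$ for
some $j$, and $0$ on the remaining intervals. Evaluating the Poisson integral
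at $z=\iu p$, $p>0$, gives
\[
\theta(p)=2\sum_{j=0}^\infty
\Big(\arctan\frac{p}{\eps_{2j}}-\arctan\frac{p}{\eps_{2j+1}}\Big)\;,
\]
which is \eqref{alternating}. This is the exponential representation of a
Cauchy transform by its angle function, as used in \cite[sec.~3]{PW}, here
for an angle with values in $\{0,\pi\}$.

\subsection{The light-front spectrum}

For $-\frac32<\ImPart s<\frac12$ define
\begin{equation}\label{D}
D(s):=\exp\Big(\frac{1}{4\iu}\int_{\R}\td t\;\log h(t)
\Big[\coth\frac{\pi}{2}\big(s-t-\tfrac{\iu}{2}\big)
+\tanh\frac{\pi t}{2}\Big]\Big)\;.
\end{equation}
The bracket vanishes at $s=-\frac{\iu}{2}$, and
$\coth w-\tanh w=2/\sinh2w$. Hence
\begin{equation}\label{D-shift}
D(s-\iu)=\rho(s)D(s)\;,\qquad D(-\tfrac{\iu}{2})=1\;,\qquad
D(\tfrac{\iu}{2})=m\;.
\end{equation}
The first relation extends $D$ holomorphically to $|\ImPart s|<\frac32$ and,
with \eqref{rho-shift}, gives the third. For $-1\leq\ImPart s\leq0$ the
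imaginary part of the bracket is $\bigO(e^{-\pi|\RePart s-t|})$. So $D$ is
polynomially bounded there, and by \eqref{D-shift} also for
$|\ImPart s|\leq1$. Taking real parts in the exponent shows that $D$ is the
outer function of the strip $|\ImPart s|<\frac12$ with
\begin{equation}\label{D-modulus}
|D(s-\tfrac{\iu}{2})|^2=1\;,\qquad|D(s)|^2=1/\rho(s)\;,\qquad
|D(s+\tfrac{\iu}{2})|^2=h(s)\qquad(s\in\R)\;.
\end{equation}

In the limit of one infinitely heavy constituent, the 't~Hooft equation
becomes the eigenvalue problem of the quadratic form
\begin{equation}\label{LF}
H[\phi]=\int_0^\infty\!\td x\,\Big(\frac x2+\frac{m^2}{2x}\Big)|\phi(x)|^2
+\frac{\lambda}{2}\int_0^\infty\!\!\int_0^\infty\!\td x\,\td y\;
\frac{|\phi(x)-\phi(y)|^2}{(x-y)^2}
\end{equation}
on $L^2(\R_+)$; see \cite{BS,GSSW}. We take it on its maximal domain.

\begin{Proposition}\label{prop:LF}
For $m>0$ the operator defined by \eqref{LF} is unitarily equivalent to
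$A^{-1}$. Its spectrum is therefore $\{\eps_n\}$.
\end{Proposition}

\begin{proof}
Let $M(s)=(2\pi)^{-1/2}\int_0^\infty x^{\iu s-1/2}\phi(x)\td x$. The first
integral in \eqref{LF} is finite if and only if $M$ lies in the Hardy space
$H^2$ of the strip $|\ImPart s|<\frac12$. Pass to logarithmic variables and
use $\int_{\R}\frac{1-\cos sy}{4\sinh^2(y/2)}\td y=\pi s\coth\pi s-1$.
Plancherel's theorem gives
\[
2H[\phi]=\int_{\R}\td s\,\big(|M(s-\tfrac{\iu}{2})|^2
+h(s)|M(s+\tfrac{\iu}{2})|^2\big)\;.
\]
By \eqref{D-modulus} the map $\phi\mapsto\psi:=DM$ is unitary onto $\cH$. As
$D$ is outer and $1/D$ is bounded in the strip, it maps the form domain onto
$H^2$. The form becomes
$\frac{1}{2\pi}\int\cosh(y)|\hat\psi(y)|^2\td y$, where $\hat\psi$ is the
Fourier transform. For $g\in\cH$ we have $Ag\in H^2$, and this form pairs any
$\psi\in H^2$ with $Ag$ to give $\langle\psi,g\rangle$. So it is the form of
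$A^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The chiral condensate}
\label{sec:condensate}

The integral of $\cos\theta$ is determined by the behaviour of the resolvent
of $A$ at large argument, which $D$ describes explicitly.

\begin{Lemma}\label{lem:asymptotic}
Let $\gamma:=-\iu\big(D'(\frac{\iu}{2})+mD'(-\frac{\iu}{2})\big)$. Then, as
$x\to+\infty$,
\begin{equation}\label{asymptotic}
\int_{\R}\td p\;\frac{x^2\cos\theta(p)}{x^2+p^2}=2m\log(2x)+\gamma+o(1)\;.
\end{equation}
\end{Lemma}

\begin{proof}
Put $F(s):=(2x)^{\iu s-1/2}D(s)$ and $\mu:=m/(2x)<1$. By \eqref{D-shift} we
have $F(s-\iu)=2x\rho(s)F(s)$, $F(-\frac{\iu}{2})=1$ and
$F(\frac{\iu}{2})=\mu$. The function
\[
Y(s):=\frac{F(s)-\mu F(-s)}{(1-\mu^2)\cosh\pi s}
\]
is regular at $\frac{\iu}{2}$. At $-\frac{\iu}{2}$ it has the same pole as
$\kappa_0(s):=\kappa(s-\frac{\iu}{2})$. So $Y-\kappa_0\in\cS$. On $\R$ we have
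$\kappa_0(s+\iu)+\kappa_0(s-\iu)=0$ and
\[
Y(s+\iu)+Y(s-\iu)=2\rho(s)\big(r(s)-xY(s)\big)\;,\qquad
r(s):=-\frac{F(s+\iu)-\mu F(\iu-s)}{2(1-\mu^2)\rho(s)\cosh\pi s}\;.
\]
Here $\|r\|=\bigO(x^{-3/2})$, because $|F(\iu\pm s)|=(2x)^{-3/2}|D(\iu\pm s)|$.

By \eqref{inversion}, $Y=\kappa_0+A(r-xY)$, and thus
$Y_n=(a_n+r_n)/(\eps_n+x)$. Evaluate at $\frac{\iu}{2}$ using
\eqref{evaluation} and $\kappa_0(\frac{\iu}{2})=\frac12$:
\[
2Y(\tfrac{\iu}{2})
=1-\sum_n\frac{\sigma_nc_n}{\eps_n}\,\frac{x}{\eps_n+x}
+2\sum_n\frac{a_nr_n}{\eps_n+x}
=\frac1\pi\int_{\R}\td p\;\frac{x\cos\theta(p)}{x^2+p^2}+\bigO(x^{-3/2})\;.
\]
In the last step we integrated \eqref{sincos} term by term and applied the
Cauchy-Schwarz inequality to the final sum. Finally, l'H\^opital's rule gives
\[
2\pi x\,Y(\tfrac{\iu}{2})
=\frac{2x\big(F'(\frac{\iu}{2})+\mu F'(-\frac{\iu}{2})\big)}{\iu(1-\mu^2)}
=\frac{2m\log(2x)+\gamma}{1-\mu^2}\;.\qedhere
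\]
\end{proof}

\begin{Proposition}
The identities \eqref{condensate} and \eqref{chiral} hold.
\end{Proposition}

\begin{proof}
By \eqref{tail}, both integrands over $p$ are $\bigO(p^{-2})$ at infinity.

Let $m>0$. With $m/\sqrt{p^2+m^2}$ in place of $\cos\theta$, the integral in
\eqref{asymptotic} equals $2m\log(2x/m)+o(1)$. By dominated convergence, the
left-hand side of \eqref{condensate} is therefore $\gamma+m\log m^2$.
Differentiating \eqref{D} and using that $h$ is even, we get for
$|\ImPart s|<\frac12$
\[
\frac{D'(s)}{D(s)}+\frac{D'(-s)}{D(-s)}
=\frac{\pi}{2\iu}\int_{\R}\frac{\log h(t)\,\td t}{\cosh^2\pi(s-t)}
=-\iu\log m^2
+\frac{\pi}{2\iu}\int_{\R}\frac{\log(h(t)/m^2)\,\td t}{\cosh^2\pi(s-t)}\;.
\]
Let $s\to\frac{\iu}{2}$ along the imaginary axis. The left-hand side tends to
$\iu\gamma/m$. On the right we have $|\cosh\pi(s-t)|\geq|\sinh\pi t|$ and
$\log(h/m^2)=\bigO(t^2)$, so we can pass to the limit:
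\[
\gamma+m\log m^2=\frac{\pi m}{2}\int_{\R}\td t\;
\frac{\log(h(t)/m^2)}{\sinh^2\pi t}\;.
\]
This is \eqref{condensate}.

Let $m=0$. Then $\int\cos\theta=\gamma$, which is positive by
Lemma~\ref{lem:positive}. With $f:=1/\rho$, equation \eqref{D-shift} gives
$\gamma=-\iu f'(\frac{\iu}{2})$. The function $f$ is even, vanishes at
$\pm\frac{\iu}{2}$ and satisfies
$f(t+\frac{\iu}{2})f(t-\frac{\iu}{2})=h(t)$. Comparing the coefficients of
$t^2$ yields $\gamma^2=2\pi^2\lambda/3$, which is \eqref{chiral}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Convergence}
The Taylor series of $e^{\iu\theta}$ at $p=0$ has radius of convergence
$\eps_0$. Its coefficients $\iu^{n+1}\langle v,K^nv\rangle$ are explicit
multiple integrals. The first is $\theta'(0)=\int_{\R}\rho(s)\td s/\cosh\pi s$.
For $\lambda\ll m^2$ this equals $m^{-1}(1-\lambda/m^2+\dots)$, in agreement
with one iteration of \eqref{BG} starting from $\arctan(p/m)$.

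\subsection{Other solutions}
Uniqueness needs the condition $|\theta|<\frac{\pi}{2}$. For $m=0$ the
equation is invariant under $\theta\mapsto\pi-\theta$, and we do not classify
the solutions which leave the half-circle. Every admissible one still obeys
\eqref{dispersion}. Its constant $m^2-2\lambda$ is the renormalised squared
mass in the 't~Hooft equation.

\subsection{Mesons}
Theorem~\ref{thm:main} determines the equal-time vacuum from light-front data.
It supplies the coefficients of the Bars-Green bound state equations. Their
spectrum is expected to coincide with that of the 't~Hooft equation in every
frame \cite{BG}, and this is confirmed numerically \cite{LWB,JLLX}. We have
not proved it.

\subsection{Integrability}
By \eqref{rankone}, $K$ belongs to a class of kernels known from the
thermodynamic Bethe ansatz \cite{TW}, and $U$ is the perturbation determinant
of a rank one perturbation in the sense of Krein. The relation \eqref{T} is a
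heavy-light form of the commutator identity behind the parity relation of
Callan, Coote and Gross \cite{CCG}. The sum rules \eqref{sumrules} resemble
Bethe equations for the meson energies. It would be interesting to derive
them from the integrable structure of \cite{FLZ}.

\end{document}
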